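\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}[section]
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Focusing NLS on hyperbolic space without symmetry]{Scattering and blow-up for the focusing nonlinear Schr\"odinger equation on $\Hy^n$ without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation on hyperbolic space,
\[
i\partial_t u+\Delta u=-|u|^{p-1}u \quad\text{on } I\times\Hy^n,
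\]
where $n\geq2$ and $1+\frac4{n-1}\leq p\leq 1+\frac4{n-2}$. Banica and Duyckaerts determined the dynamics below the ground state for radial data, $n=2,3$, and energy-subcritical powers. We show that every $H^1$ solution below the ground state level either scatters or blows up in finite time. This holds in all dimensions, includes the energy-critical power, and needs neither symmetry nor finite variance. The dichotomy extends to open sets of data with arbitrarily large energy. In the interior of the range of $p$, we also obtain the nine-set classification slightly above the ground state for non-radial data. The proof uses a virial identity formally related to the boosted virial identity of Hamano--Inui--Nishimura, whose drift term can be cancelled exactly on $\Hy^n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

We study the equation
\begin{equation}\label{NLS}\tag{NLS}
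\begin{cases}
i\partial_tu+\Delta u=-|u|^{p-1}u &\text{on } I\times\Hy^n,\\
u(0)=u_0\in H^1(\Hy^n),
\end{cases}
\end{equation}
where $n\geq2$ and $\Delta$ is the Laplace--Beltrami operator. We use the half-space model $\Hy^n=\{(x,y):x\in\R^{n-1},\ y>0\}$ with the metric $y^{-2}(dx^2+dy^2)$. Integrals over $\Hy^n$ are taken with respect to $y^{-n}dxdy$. The spectrum of $-\Delta$ is $[\rho^2,\infty)$, where $\rho:=(n-1)/2$. Throughout the paper we assume
\begin{equation}\label{range}
1+\frac4{n-1}\leq p\leq1+\frac4{n-2}\qquad(p<\infty\text{ if }n=2).
\end{equation}
In Euclidean terms, the lower endpoint is $\dot H^{1/2}$-critical and the upper endpoint is energy-critical. On $\Hy^3$ they give the cubic and the quintic equation. We call $p$ \emph{critical} if it is the upper endpoint and \emph{subcritical} otherwise.

Put $N(u):=\|u\|_{L^{p+1}}^{p+1}$. The flow conserves
\begin{align}
\tag{Mass} M(u)&:=\|u\|_{L^2}^2,\\
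\tag{Energy} E(u)&:=\frac12\|\nabla u\|_{L^2}^2-\frac1{p+1}N(u).
\end{align}
For a fixed $\lambda\leq\rho^2$ we set
\[
L_\lambda(f):=\|\nabla f\|_{L^2}^2-\lambda M(f),\qquad I_\lambda(f):=E(f)-\frac\lambda2M(f).
\]
By the Poincar\'e--Sobolev inequality (see Mancini--Sandeep \cite{MaSa08}), there is a largest number $\ell=\ell_\lambda>0$ such that
\begin{equation}\label{PS}
\frac{N(f)}{\ell}\leq\Big(\frac{L_\lambda(f)}{\ell}\Big)^{\frac{p+1}2}\quad\text{for all }f\in H^1(\Hy^n).
\end{equation}
The ground state level is
\[
\mu=\mu_\lambda:=\Big(\frac12-\frac1{p+1}\Big)\ell .
\]
If $p$ is subcritical and $\lambda<\rho^2$, the set of ground states
\[
\mathcal G:=\{f\in H^1:L_\lambda(f)=N(f)=\ell\}
\]
contains a positive solution $Q$ of $-\Delta Q-\lambda Q=Q^p$; see \cite{MaSa08,ChMa10}. Then $e^{-i\lambda t}Q$ is a global non-scattering solution with $I_\lambda=\mu$. For $(n,p)=(3,5)$, the number $\mu$ is the energy of the Euclidean Aubin--Talenti function for every $\lambda\leq1$; see \cite{BeFrLo08}.

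The defocusing equation on $\Hy^n$ is well understood. Scattering was proved by Banica, Carles, and Staffilani \cite{BaCaSt08} for radial data and by Ionescu and Staffilani \cite{IoSt09} for general data and subcritical powers. Ionescu, Pausader, and Staffilani \cite{IoPaSt12} treated the quintic equation on $\Hy^3$.

For the focusing equation, Banica \cite{Ban07} gave a blow-up criterion for data with finite variance. The closest work to ours is that of Banica and Duyckaerts \cite{BaDu15}. They proved the scattering/blow-up dichotomy below the ground state for radial data in dimensions $n=2,3$, for mass-supercritical and energy-subcritical powers. Their proof follows Kenig--Merle \cite{KeMe06} and uses a virial functional centered at the origin.

On $\R^n$, the radial assumption is removed with the help of the Galilean transformation \cite{DuHoRo08}. There is no such transformation on $\Hy^n$. To our knowledge, the dichotomy on $\Hy^n$ has remained open for non-radial data, for $n\geq4$, and for the critical power. We settle these three questions in the range \eqref{range}.

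\subsection{Main results}

Let $(T_-,T_+)$ be the maximal lifespan of the solution. We say that $u$ \emph{scatters forward} if $T_+=\infty$ and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$. We say that $u$ \emph{blows up forward} if $T_+<\infty$. The backward notions are defined in the same way.

\begin{theorem}\label{thm1}
Assume \eqref{range} and $\lambda\leq\rho^2$. Let $u_0\in H^1(\Hy^n)$ satisfy $I_\lambda(u_0)<\mu$. Then $L_\lambda(u_0)\neq\ell$, and the following hold.
\begin{enumerate}
\item[(i)] If $L_\lambda(u_0)<\ell$, then $u$ is global and scatters in both time directions.
\item[(ii)] If $L_\lambda(u_0)>\ell$, then $u$ blows up in finite time in both directions.
\end{enumerate}
\end{theorem}

\begin{remark}
For critical $p$, part (i) uses the Euclidean threshold theorem, stated as Proposition \ref{euclid} below. For $(n,p)=(3,5)$ that theorem is taken from the recent preprint \cite{SuZh26}. No other case depends on a preprint.
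\end{remark}

Theorem \ref{thm1} is a special case of a statement which allows large energy. Let $b(x,y):=-\log y$, which is a Busemann function. For $f\neq0$ we define
\[
B(f):=\im\int\bar f\,\nabla b\cdot\nabla f,\qquad R_\lambda(f):=I_\lambda(f)-\frac{B(f)^2}{2M(f)},
\]
and
\[
R^\pm_\lambda(f):=I_\lambda(f)-\frac{\max\{\pm B(f),0\}^2}{2M(f)}.
\]

\begin{theorem}\label{thm2}
Assume \eqref{range} and $\lambda\leq\rho^2$. Let $u_0\in H^1(\Hy^n)\setminus\{0\}$.
\begin{enumerate}
\item[(i)] If $R^+_\lambda(u_0)<\mu$ and $N(u_0)<\ell$, then $u$ scatters forward.
\item[(ii)] If $R^-_\lambda(u_0)<\mu$ and $N(u_0)>\ell$, then $u$ blows up forward.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $f\neq0$ and $I_\lambda(f)<\mu$. Then $e^{i\theta b}f$ satisfies (i) for all large $\theta$ if $N(f)<\ell$, and (ii) for all large $-\theta$ if $N(f)>\ell$. The energy of these data is unbounded. On $\R^n$, a criterion of this kind for data with finite variance is due to Duyckaerts and Roudenko \cite{DuRo15}.
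\end{remark}

The next result is a non-radial counterpart on $\Hy^n$ of the nine-set theorem of Nakanishi and Schlag \cite{NaSc12} for the radial cubic equation on $\R^3$.

\begin{theorem}\label{thm3}
Assume that both inequalities in \eqref{range} are strict and that $\lambda<\rho^2$. For every small $\eta>0$ there is $\varepsilon>0$ with the following property. If $I_\lambda(u_0)<\mu+\varepsilon$, then exactly one of the following holds:
\begin{enumerate}
\item[(a)] $u$ scatters forward;
\item[(b)] $u$ blows up forward;
\item[(c)] $T_+=\infty$ and $\dist_{H^1}(u(t),\mathcal G)<\eta$ for all large $t$.
\end{enumerate}
The same is true backward in time, and all nine combinations occur.
\end{theorem}

Theorem \ref{thm2} follows by combining the next two propositions. Since $\bar u(-t)$ is again a solution, we state them for positive times.

\begin{proposition}[Virial estimate]\label{prop-vir}
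Under the assumptions of Theorem \ref{thm2}(i), we have $N(u(t))<\ell$ and $R_\lambda(u(t))\leq R^+_\lambda(u_0)$ on $[0,T_+)$, and
\begin{equation}\label{mor}
\int_0^{T_+}N(u(t))\,dt\leq\frac{\ell\sqrt{2M(u_0)I_\lambda(u_0)}}{2(\mu-R_\lambda^+(u_0))}.
\end{equation}
Under the assumptions of Theorem \ref{thm2}(ii), we have $T_+<\infty$.
\end{proposition}

\begin{proposition}[Scattering criterion]\label{prop-sc}
Let $u\neq0$ be a solution such that $N(u(t))<\ell$ on $[0,T_+)$,
\[
\sup_{0\leq t<T_+}R_\lambda(u(t))<\mu,\quad\text{and}\quad\int_0^{T_+}N(u(t))\,dt<\infty.
\]
Then $u$ scatters forward.
\end{proposition}

\begin{remark}
We do not treat the powers $1+\frac4n\leq p<1+\frac4{n-1}$, for which the variational argument below breaks down. The non-radial problem remains open there, and the radial results of \cite{BaDu15} for such powers are not contained in ours.
\end{remark}

\subsection{Difficulty and idea of the proof}

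A non-radial solution may stay localized around a moving point. Without Galilean invariance, this point cannot be brought to rest. Hamano, Inui, and Nishimura \cite{HaInNi19} met the same obstacle for a quadratic system on $\R^5$. Their idea is to center the virial weight at a moving point $X(t)$. The resulting boosted virial identity has the right-hand side $2K-X'(t)\cdot P$, so the motion enters only through a drift term containing the conserved momentum $P$. They removed the drift by assuming $P=0$.

A similar identity holds in the variable $x$ of the half-space model. Formally,
\begin{equation}\label{boosted}
\frac d{dt}\im\int\bar u\,(x-X(t))\cdot\nabla_xu=2K(u)-X'(t)\cdot P(u),
\end{equation}
where $P(u):=\im\int\bar u\,\nabla_xu$ and
\[
K(u):=\|y\nabla_xu\|_{L^2}^2-\frac{(n-1)(p-1)}{2(p+1)}N(u).
\]
The momentum $P$ need not vanish, and it is not even defined on $H^1$. However, the dilations about the boundary point $(X,0)$ are isometries of $\Hy^n$. Their momentum is conserved when $X$ is fixed, and therefore
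\begin{equation}\label{killing}
\frac d{dt}\im\int\bar u\,\big((x-X(t))\cdot\nabla_xu+y\partial_yu\big)=-X'(t)\cdot P(u).
\end{equation}
Subtracting \eqref{killing} from \eqref{boosted} removes the drift, the center, and the unbounded weight at once. What remains is
\begin{equation}\label{virial}
\frac d{dt}B(u(t))=2K(u(t)).
\end{equation}
We prove \eqref{virial} directly for all $H^1$ solutions in Lemma \ref{lem-vir}. It needs no cutoff because $|\nabla b|=1$. Averages of Busemann functions give the radial Morawetz weight with constant Laplacian used in \cite{IoSt09} for the defocusing equation.

It remains to find the sign of $K$, which contains only $n-1$ of the derivatives. We use the mass-preserving dilation in $x$, and this is the reason for the lower bound in \eqref{range}. Virial identities in directions orthogonal to the momentum go back to Pausader \cite{Pau10}. On Euclidean space, their coercivity below the ground state was obtained from a partial dilation by Inui and Nishimura \cite{InNi26}; see also \cite{InKoNi26}. In our setting the identity is exact, so we do not need a critical element. It also yields a Riccati inequality for $B$, which gives blow-up without finite variance.

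For critical $p$, the estimate \eqref{mor} does not prevent concentration at small scales. We show that all remaining concentration is Euclidean, and we count the Euclidean profiles. This part adapts the bubble argument of Bourgain \cite{Bou99} and the orthogonal frames of \cite{Ker01,IoPaSt12}.

\section{Proof}

\subsection{Preparation}

\begin{notation}
We write $F(u):=|u|^{p-1}u$, $(f,g):=\int f\bar g$, and $\|\cdot\|_r$ for the $L^r$ norm in space. The geodesic ball is $D(z,h)$ and the distance is $d(z,z')$. We put
\[
\sigma:=\rho(p-1),\quad\alpha:=\frac2\sigma,\quad\beta:=\frac{\sigma}{p+1},\quad L_\perp(f):=\|y\nabla_xf\|_2^2 .
\]
Thus $K=L_\perp-\beta N$. The lower bound in \eqref{range} means $\sigma\geq2$, that is, $\alpha\leq1$.
\end{notation}

The operator $A:=\rho-y\partial_y$ generates the group
\[
\Lambda_sf(x,y):=e^{\rho s}f(x,e^{-s}y),
\]
which is unitary on $L^2$ and strongly continuous on $H^1$ and on $L^r$, $r<\infty$. Since $A$ is skew-adjoint,
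\begin{equation}\label{form}
(\nabla f,\nabla g)=(y\nabla_xf,y\nabla_xg)+(Af,Ag)+\rho^2(f,g),\qquad B(f)=\im(Af,f).
\end{equation}

We call $(q,r)$ admissible if $(q,r)=(\infty,2)$, or if $2\leq q<\infty$, $2<r<\infty$, and $2/q+n/r\geq n/2$.

\begin{proposition}[Linear estimates, \cite{AnPi09}; see also \cite{IoSt09}]\label{linear}
For $2<r<\infty$, the norm of $e^{it\Delta}:L^{r'}\to L^r$ is $O(|t|^{-n(1/2-1/r)})$ for $0<|t|\leq1$ and $O(|t|^{-3/2})$ for $|t|\geq1$. If $(q,r)$ and $(\tilde q,\tilde r)$ are admissible and $t_0\in J$, then
\[
\|u\|_{L^q(J;L^r)}\lesssim\|u(t_0)\|_2+\|(i\partial_t+\Delta)u\|_{L^{\tilde q'}(J;L^{\tilde r'})}.
\]
\end{proposition}

For $1<r<\infty$ we have $\|f\|_{W^{1,r}}\sim\|(1-\Delta)^{1/2}f\|_r$, and the usual Sobolev embeddings hold \cite[Chapter 7]{Tri92}. Hence Proposition \ref{linear} also holds with one derivative.

Set $\gamma:=2(n+2)/n$ and $a:=(n+2)(p-1)/2$. Then $\gamma<p+1<a\leq\frac{2(n+2)}{n-2}$, with equality at the end exactly when $p$ is critical. Fix $a_1\in(a,\frac{2(n+2)}{n-2})$ if $p$ is subcritical, and put $a_1:=a$ otherwise. Define $r_q$ by $2/q+n/r_q=n/2$. Let $\|u\|_{S(J)}$ be the sum of the $L^q(J;W^{1,r})$ norms over the admissible pairs
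\[
(\infty,2),\quad(2,p+1),\quad(\gamma,\gamma),\quad(a,r_a),\quad(a_1,r_{a_1}).
\]
By Sobolev embedding, this norm controls $L^a_{t,x}$ and $L^{a_1}_{t,x}$. H\"older's inequality gives
\begin{align}
\|F(u)\|_{L^{\gamma'}(J;W^{1,\gamma'})}&\lesssim\|u\|_{L^a(J\times\Hy^n)}^{p-1}\|u\|_{L^\gamma(J;W^{1,\gamma})},\label{nl1}\\
\|F(u)\|_{L^2(J;W^{1,(p+1)'})}&\lesssim\|u\|_{L^\infty(J;L^{p+1})}^{p-1}\|u\|_{L^2(J;W^{1,p+1})}.\label{nl2}
\end{align}

\begin{lemma}[Local theory]\label{local}
Each $u_0\in H^1$ generates a unique maximal solution $u\in C((T_-,T_+);H^1)$ which belongs to $S(J)$ for compact $J$. It conserves $M$ and $E$. For $t_0\in J$, the norm $\|u\|_{S(J)}$ is bounded in terms of $\|u(t_0)\|_{H^1}$ and $\|u\|_{L^a(J\times\Hy^n)}$. If $u\in L^a([0,T_+)\times\Hy^n)$, then $u$ scatters forward.

If $p$ is subcritical, then the existence time is bounded below in terms of $\|u_0\|_{H^1}$, the flow is continuous in $H^1$, and the set of forward scattering data is open.
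\end{lemma}

\begin{proof}
Given Proposition \ref{linear}, this is the standard theory of \cite[Chapter 4]{Caz03}; see also \cite{AnPi09,IoSt09}, and \cite{Oza06} for the conservation laws. We recall the main points.

If the free evolution is small in $Y:=L^\gamma W^{1,\gamma}\cap L^a_{t,x}$ on an interval, then \eqref{nl1} shows that the Duhamel map preserves a small ball of $Y$. It is a contraction there for the $L^\gamma_{t,x}$ distance. The bound in $S(J)$ follows from \eqref{nl1} after splitting $J$ into intervals with small $L^a$ norm. If $u\in S([0,T_+))$, then $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to T_+$, which forces $T_+=\infty$. Finally, if $u$ scatters forward and $t_1$ is large, the free evolution of $u(t_1)$ is small in $Y$ on $[t_1,\infty)$. This is an open condition.
\end{proof}

Let $u$ solve \eqref{NLS} or the free equation on an interval $J$, and let $\chi$ be a bounded real Lipschitz function. The identity $\frac d{dt}\|\chi u\|_2^2=4\im\int\chi\bar u\,\nabla\chi\cdot\nabla u$ gives
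\begin{equation}\label{locmass}
\big|\|\chi u(t)\|_2-\|\chi u(t')\|_2\big|\leq2|t-t'|\,\|\nabla\chi\|_\infty\|\nabla u\|_{L^\infty(J;L^2)},\qquad t,t'\in J.
\end{equation}

\begin{lemma}[Virial identity]\label{lem-vir}
For every solution $u$, the function $B(u(t))$ is $C^1$ and satisfies \eqref{virial}.
\end{lemma}

\begin{proof}
Since $u\in C_tH^1\cap C^1_tH^{-1}$, we have
\[
\frac d{dt}\im(\Lambda_su,u)=\re\big(\nabla u,\nabla(\Lambda_s-\Lambda_{-s})u\big)-\re\big(F(u),(\Lambda_s-\Lambda_{-s})u\big).
\]
We expand the first term by \eqref{form}. The operator $\Lambda_s-\Lambda_{-s}$ is skew-adjoint and commutes with $A$, so the last two terms in \eqref{form} contribute nothing. Moreover $y\nabla_x\Lambda_s=e^s\Lambda_s\,y\nabla_x$. Hence
\[
\frac d{dt}\im(\Lambda_su,u)=2\sinh s\,\re\big(y\nabla_xu,\Lambda_s(y\nabla_xu)\big)-\re\big(F(u),(\Lambda_s-\Lambda_{-s})u\big).
\]
Integrate over a compact interval $[t_1,t_2]$, divide by $s$, and let $s\to0$. Dominated convergence applies to the last term because $Au\in L^2_tL^{p+1}$ and $F(u)\in L^\infty_tL^{(p+1)'}$. We obtain
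\[
B(u(t_2))-B(u(t_1))=2\int_{t_1}^{t_2}\big(L_\perp(u)-\re(F(u),Au)\big)dt.
\]
For $g\in W^{1,1}$ we have $\int y\partial_yg=2\rho\int g$. Taking $g=|u|^{p+1}$ yields
\[
\re(F(u),Au)=\Big(\rho-\frac{2\rho}{p+1}\Big)N(u)=\beta N(u)
\]
for almost every $t$. Since $K(u(t))$ is continuous, the lemma follows.
\end{proof}

\subsection{Variational argument}

Multiplication by $e^{i\theta b}$ preserves $H^1$, $M$, $N$, and $L_\perp$. Since $A(e^{i\theta b}f)=e^{i\theta b}(A+i\theta)f$,
\begin{equation}\label{boost}
B(e^{i\theta b}f)=B(f)+\theta M(f),\qquad L_\lambda(e^{i\theta b}f)=L_\lambda(f)+2\theta B(f)+\theta^2M(f).
\end{equation}
In particular, $R_\lambda(f)=I_\lambda(e^{i\theta b}f)$ for $\theta=-B(f)/M(f)$. Define
\[
\Psi(\nu):=(1-\alpha)\nu+\alpha-\nu^{1-\alpha},\qquad\nu>0.
\]
We have $\Psi\geq0$ because $\alpha\leq1$. If $\alpha<1$, then $\Psi$ is strictly decreasing on $(0,1]$ and strictly increasing on $[1,\infty)$, with $\Psi(1)=0$.

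\begin{lemma}\label{lem-var}
Let $f\in H^1\setminus\{0\}$ and $\nu:=N(f)/\ell$. Then
\begin{align}
(1-\nu^{-\alpha})K(f)&\leq2(R_\lambda(f)-\mu)-\beta\ell\,\Psi(\nu),\label{var1}\\
K(f)&\leq\sigma\Big(R_\lambda(f)-\frac{\rho^2-\lambda}2M(f)\Big).\label{var2}
\end{align}
If $R_\lambda(f)<\mu$, then $\nu\neq1$ and
\begin{equation}\label{sign}
\begin{cases}
K(f)\geq2(\mu-R_\lambda(f))\,\nu&\text{if }\nu<1,\\
K(f)\leq-2(\mu-R_\lambda(f))&\text{if }\nu>1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The dilation $f\mapsto\tau^\rho f(\tau x,y)$ preserves $\|f\|_2$ and $\|Af\|_2$. It multiplies $L_\perp$ by $\tau^2$ and $N$ by $\tau^\sigma$. Apply it to $e^{i\theta b}f$ with $\theta=-B(f)/M(f)$ and $\tau^\sigma=1/\nu$. The resulting function $g$ has $N(g)=\ell$, so \eqref{PS} gives
\[
\ell\leq L_\lambda(g)=L_\lambda(f)-\frac{B(f)^2}{M(f)}+(\nu^{-\alpha}-1)L_\perp(f).
\]
Since $\alpha\beta=2/(p+1)$ and $2\mu=(1-\alpha\beta)\ell$, we have
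\[
L_\lambda(f)-\frac{B(f)^2}{M(f)}=2R_\lambda(f)+\alpha\beta\ell\nu=2(R_\lambda(f)-\mu)+\ell+\alpha\beta\ell(\nu-1).
\]
Therefore
\[
(1-\nu^{-\alpha})L_\perp(f)\leq2(R_\lambda(f)-\mu)+\alpha\beta\ell(\nu-1).
\]
Substituting $L_\perp=K+\beta\ell\nu$ proves \eqref{var1}. Next, \eqref{form} shows that
\[
I_\lambda(f)-\frac{K(f)}\sigma=\frac12\|Af\|_2^2+\frac{\rho^2-\lambda}2M(f)+\Big(\frac12-\frac1\sigma\Big)L_\perp(f).
\]
Together with $B(f)^2\leq M(f)\|Af\|_2^2$, this proves \eqref{var2}.

If $R_\lambda(f)<\mu$, the right-hand side of \eqref{var1} is negative, so $\nu\neq1$. Then \eqref{sign} follows from $0<\nu^{-\alpha}-1<\nu^{-1}$ for $\nu<1$ and $0<1-\nu^{-\alpha}<1$ for $\nu>1$.
\end{proof}

\begin{lemma}\label{lem-well}
If $I_\lambda(f)<\mu$, then $L_\lambda(f)-\ell$ and $N(f)-\ell$ are nonzero and have the same sign. If $L_\lambda(f)\leq\ell$, then $I_\lambda(f)\geq0$.
\end{lemma}

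\begin{proof}
Let $I_\lambda(f)<\mu$. If $N(f)\leq\ell$, then $L_\lambda(f)=2I_\lambda(f)+\frac2{p+1}N(f)<\ell$, and \eqref{PS} gives $N(f)<\ell$. If $N(f)>\ell$, then \eqref{PS} gives $L_\lambda(f)>\ell$. For the second statement, \eqref{PS} gives $N(f)\leq L_\lambda(f)$.
\end{proof}

\subsection{Virial estimate and blow-up}

Along a solution we write $B(t)$, $K(t)$, and $R_\lambda(t)$, and we put $\nu(t):=N(u(t))/\ell$.

\begin{proof}[Proof of Proposition \ref{prop-vir}]
Assume (i) and put $R_0:=R^+_\lambda(u_0)$. Since $R_\lambda\leq R^+_\lambda$, \eqref{sign} gives $K(0)>0$.

Suppose that $K>0$ on $[0,t_*)$ for some $t_*<T_+$. Then $B$ increases on $[0,t_*]$, so $R_\lambda(t)\leq R^+_\lambda(u(t))\leq R_0<\mu$ there. By Lemma \ref{lem-var}, $\nu$ does not take the value $1$ on $[0,t_*]$. Hence $\nu(t_*)<1$ and $K(t_*)>0$. It follows that
\[
\nu(t)<1,\qquad R_\lambda(t)\leq R_0,\qquad B'(t)=2K(t)\geq4(\mu-R_0)\nu(t)
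\]
on all of $[0,T_+)$. By \eqref{var2} we also have $R_\lambda(t)>0$, which means $B(t)^2<2MI_\lambda$. Integration gives \eqref{mor}.

Assume (ii) and put $R_0:=R^-_\lambda(u_0)$. The same continuity argument, now with $B$ decreasing, shows that $\nu(t)>1$, $R_\lambda(t)\leq R_0$, and $B'(t)\leq-4(\mu-R_0)$ on $[0,T_+)$. If $T_+=\infty$, then $B(t)\to-\infty$. For large $t$, \eqref{var2} then gives
\[
B'(t)\leq2\sigma I_\lambda-\frac{\sigma}{M}B(t)^2\leq-\frac{\sigma}{2M}B(t)^2 .
\]
Thus the negative function $1/B$ has derivative at least $\sigma/(2M)$ on a half-line, which is impossible.
\end{proof}

Under the assumptions of Proposition \ref{prop-sc}, the conservation laws and $N(u(t))<\ell$ imply
\begin{equation}\label{H1}
\sup_{0\leq t<T_+}\|u(t)\|_{H^1}<\infty .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-sc} for subcritical $p$]
Since $p+1<a<a_1$, there is $\vartheta\in(0,1)$ such that $\|u\|_{L^a_{t,x}}\lesssim\|u\|_{L^{p+1}_{t,x}}^\vartheta\|u\|_S^{1-\vartheta}$. Given $\delta>0$, split $[0,T_+)$ into finitely many intervals on which $\|u\|_{L^{p+1}_{t,x}}\leq\delta$. On a compact subinterval $J$ of one of them, \eqref{nl1} and \eqref{H1} give
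\[
\|u\|_{S(J)}\leq C+C\delta^{\vartheta(p-1)}\|u\|_{S(J)}^{1+(1-\vartheta)(p-1)},
\]
with $C$ independent of $\delta$ and $J$. For small $\delta$, a continuity argument yields $\|u\|_{S(J)}\leq2C$. Hence $u\in S([0,T_+))$, and Lemma \ref{local} applies.
\end{proof}

\subsection{Concentration in the energy-critical case}

In this subsection and the next, $n\geq3$, $p$ is critical, and $u$ is as in Proposition \ref{prop-sc}. We put $r:=p+1=\frac{2n}{n-2}$ and $R_0:=\sup_{t}R_\lambda(t)<\mu$. Constants may depend on $u$. On $\R^n$ we set
\[
\mathcal E(\phi):=\frac12\|\nabla\phi\|_2^2-\frac1r\|\phi\|_r^r,\qquad W(\xi):=\Big(1+\frac{|\xi|^2}{n(n-2)}\Big)^{-\frac{n-2}2}.
\]

\begin{proposition}[Euclidean threshold theorem]\label{euclid}
Let $\phi\in\dot H^1(\R^n)$ satisfy $\mathcal E(\phi)<\mathcal E(W)$ and $\|\nabla\phi\|_2<\|\nabla W\|_2$. Then the solution of $i\partial_\tau U+\Delta_{\R^n}U=-F(U)$ with $U(0)=\phi$ is global, belongs to $L^a(\R\times\R^n)$, and scatters in $\dot H^1$ in both time directions.
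\end{proposition}

This is due to Killip and Visan \cite{KiVi10} for $n\geq5$, to Dodson \cite{Dod19} for $n=4$, and to Su and Zhao \cite{SuZh26} for $n=3$; see also \cite{ChHa26}. The radial case for $n=3,4,5$ is in \cite{KeMe06}.

We first locate a bubble on every interval with unit $L^a$ norm.

\begin{lemma}[Existence of a bubble]\label{bubble}
There is $c\in(0,1)$ with the following property. If $J\subset[0,T_+)$ is a compact interval with $\|u\|_{L^a(J\times\Hy^n)}=1$, then there are $h\in(0,1]$, $z\in\Hy^n$, and $[t_0,t_0+ch^2]\subset J$ such that
\begin{equation}\label{bub}
\|u(t)\|_{L^2(D(z,2h))}\geq ch\quad\text{for all }t\in[t_0,t_0+ch^2].
\end{equation}
Moreover, $h^2\lesssim\int_JN(u(t))\,dt$.
\end{lemma}

\begin{proof}
By Lemma \ref{local} and \eqref{H1}, $\|u\|_{S(J)}\lesssim1$. Put $h_0:=\min\{1,|J|^{1/2}\}$ and
\[
\kappa:=\sup\big\{h^{-1}\|u(t)\|_{L^2(D(z,h))}:t\in J,\ z\in\Hy^n,\ 0<h\leq h_0\big\}.
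\]
Let $g(t)$ be the maximal function of $|\nabla u(t)|$ over balls of radius at most $1$. Such balls are uniformly bi-Lipschitz to Euclidean balls. Hence $\|g(t)\|_\gamma\lesssim\|\nabla u(t)\|_\gamma$, and the pointwise Poincar\'e inequality gives
\[
|u(t,z)|\lesssim\kappa h^{-\frac{n-2}2}+h\,g(t,z)\quad\text{for }0<h\leq h_0
\]
almost everywhere. Following Hedberg \cite{Hed72}, take $h=\min\{h_0,(\kappa/g)^{2/n}\}$. Then
\[
|u|\lesssim\max\big\{\kappa^{\frac2n}g^{\frac{n-2}n},\ \kappa h_0^{-\frac{n-2}2}\big\}.
\]
Since $a(n-2)/n=\gamma$ and $a-r=4/(n-2)$, it follows that
\[
|u|^a\lesssim\kappa^{\frac{2a}n}g^\gamma+\kappa^{\frac4{n-2}}h_0^{-2}|u|^r .
\]
The function $N(u(t))$ is bounded and integrable, so $\int_JN(u(t))dt\lesssim h_0^2$. Integrating over $J\times\Hy^n$, we conclude that $\kappa\gtrsim1$.

Thus $\|u(t')\|_{L^2(D(z,h))}\gtrsim h$ for some $t'\in J$, $z\in\Hy^n$, and $h\leq h_0$. Apply \eqref{locmass} with a cutoff which equals $1$ on $D(z,h)$, vanishes outside $D(z,2h)$, and has $|\nabla\chi|\leq1/h$. This gives the bound in \eqref{bub} for $t\in J$ with $|t-t'|\leq ch^2$, if $c$ is small. Since $|J|\geq h^2$, these times contain an interval of length $ch^2$. By H\"older's inequality, $N(u(t))\gtrsim1$ on this interval, which proves the last assertion.
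\end{proof}

A \emph{frame} is a sequence $(t_k,z_k,h_k)$ with $z_k=(x_k,y_k)\in\Hy^n$ and $h_k\to0$. Its charts are $\Phi_k(\xi):=z_k+h_ky_k\xi$ for $\xi\in\R^n$, $\xi_n>-1/h_k$. In these charts the metric is $h_k^2(1+h_k\xi_n)^{-2}d\xi^2$, and $h_k^2\Delta$ becomes
\begin{equation}\label{chart}
(1+h_k\xi_n)^2\Delta_{\R^n}-(n-2)h_k(1+h_k\xi_n)\partial_{\xi_n}.
\end{equation}
We say that a bounded sequence $f_k\in H^1(\Hy^n)$ \emph{has the profile} $\phi$ if
\[
h_k^{\frac{n-2}2}f_k\circ\Phi_k\to\phi\quad\text{in }L^2_{\rm loc}(\R^n).
\]
By Rellich's theorem, a profile exists along a subsequence. It belongs to $\dot H^1(\R^n)$.

For $\psi\in C_c^\infty(\R^n)$ put $G_k\psi:=h_k^{-(n-2)/2}\psi\circ\Phi_k^{-1}$. A change of variables gives
\begin{equation}\label{G}
\|G_k\psi\|_2\lesssim_\psi h_k,\qquad\|\Delta G_k\psi\|_2\lesssim_\psi h_k^{-1},\qquad\|G_k\psi\|_{W^{1,r'}}\lesssim_\psi h_k,
\end{equation}
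as well as $\|\nabla G_k\psi\|_2\to\|\nabla\psi\|_2$ and $\|G_k\psi\|_r\to\|\psi\|_r$. If $f_k$ has the profile $\phi$, then $(\nabla f_k,\nabla G_k\psi)\to(\nabla\phi,\nabla\psi)$. Proposition \ref{linear} and \eqref{G} imply
\begin{equation}\label{disp}
\|\nabla e^{it\Delta}G_k\psi\|_r\lesssim_\psi h_k|t|^{-1}\quad\text{for all }t\neq0.
\end{equation}
Testing \eqref{PS} with $G_k\psi$ and letting $\psi\to W$ in $\dot H^1$, we find that $\ell\leq\|\nabla W\|_2^2$. Hence $\mu=\ell/n\leq\mathcal E(W)$.

\begin{lemma}[Profiles are below the threshold]\label{below}
If $u(t_k)$ has the profile $\phi$, then $\phi$ satisfies the assumptions of Proposition \ref{euclid}, and $\mathcal E(\phi)\geq\frac1n\|\nabla\phi\|_2^2$.
\end{lemma}

\begin{proof}
We may assume $\phi\neq0$. Let $f_k:=e^{i\theta_k(b-b(z_k))}u(t_k)$ with $\theta_k:=-B(t_k)/M$. The numbers $\theta_k$ are bounded, and $b\circ\Phi_k-b(z_k)=-\log(1+h_k\xi_n)$. Thus $f_k$ also has the profile $\phi$. By \eqref{boost} and Lemma \ref{lem-well}, $I_\lambda(f_k)\leq R_0$ and $L_\lambda(f_k)<\ell$. For $\psi\in C_c^\infty(\R^n)$ we have
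\begin{align*}
L_\lambda(f_k-G_k\psi)&=L_\lambda(f_k)-\|\nabla\phi\|_2^2+\|\nabla(\phi-\psi)\|_2^2+o(1),\\
N(f_k-G_k\psi)&=N(f_k)-\|\phi\|_r^r+\|\phi-\psi\|_r^r+o(1).
\end{align*}
The second line follows from Vitali's theorem. Indeed, $|w-\psi|^r-|w|^r$ vanishes off the support of $\psi$ and is $O(1+|w|^{r-1})$ on it.

Take $\psi$ close to $\phi$ in $\dot H^1$. Then $0\leq L_\lambda(f_k-G_k\psi)<\ell$ for large $k$, so $I_\lambda(f_k-G_k\psi)\geq0$ by Lemma \ref{lem-well}. Letting $k\to\infty$ and then $\psi\to\phi$, we obtain
\[
\|\nabla\phi\|_2^2\leq\ell\leq\|\nabla W\|_2^2,\qquad\mathcal E(\phi)\leq R_0<\mathcal E(W).
\]
The sharp Sobolev inequality now gives $\|\phi\|_r^r\leq\|\nabla\phi\|_2^2$, and hence $\mathcal E(\phi)\geq\frac1n\|\nabla\phi\|_2^2$. Since $\mathcal E(W)=\frac1n\|\nabla W\|_2^2$, it follows that $\|\nabla\phi\|_2<\|\nabla W\|_2$.
\end{proof}

\begin{lemma}[Evolution of profiles]\label{evol}
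Let $\tau_k\to\tau\in\R$.
\begin{enumerate}
\item[(i)] If $f_k$ has the profile $\phi$, then $e^{ih_k^2\tau_k\Delta}f_k$ has the profile $e^{i\tau\Delta_{\R^n}}\phi$.
\item[(ii)] Let $u(t_k)$ have the profile $\phi$, and let $U$ be the Euclidean solution with $U(0)=\phi$. Suppose that $t_k$ and $t_k+h_k^2\tau_k$ lie in intervals $\tilde J_k\subset[0,T_+)$ with $\sup_k\|u\|_{S(\tilde J_k)}<\infty$. Then $u(t_k+h_k^2\tau_k)$ has the profile $U(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (ii). The proof of (i) is the same without the nonlinear term. For $s$ between $0$ and $\tau_k$, put
\[
U_k(s):=h_k^{\frac{n-2}2}u(t_k+h_k^2s)\circ\Phi_k .
\]
This function solves the equation with $\Delta$ replaced by \eqref{chart}. By \eqref{H1}, $U_k(s)$ is bounded in $H^1_{\rm loc}$ and $\partial_sU_k(s)$ is bounded in $H^{-1}_{\rm loc}$. Hence the $U_k$ are equicontinuous in $L^2_{\rm loc}$, which settles the case $\tau=0$.

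If $\tau\neq0$, every subsequence has a further subsequence which converges in $L^2_{\rm loc}$ uniformly in $s$. The limit $U^*\in L^\infty_s\dot H^1$ solves the Euclidean equation in the sense of distributions between $0$ and $\tau$, and $U^*(0)=\phi$. Scaling and lower semicontinuity give $U^*\in L^a_{s,\xi}$ and $\nabla U^*\in L^\gamma_{s,\xi}$. Thus $\nabla F(U^*)\in L^{\gamma'}_{s,\xi}$, and $U^*$ is a strong solution by the Euclidean Strichartz estimates. Uniqueness gives $U^*=U$.
\end{proof}

\subsection{Extinction of the bubbles}

\begin{proof}[Proof of Proposition \ref{prop-sc} for critical $p$]
Suppose that $u\notin L^a([0,T_+)\times\Hy^n)$. Divide $[0,T_+)$ into consecutive intervals $J_k=[s_k,s_{k+1}]$ on which the $L^a$ norm equals $1$. Lemma \ref{bubble} gives a bubble $(t_k,z_k,h_k)$ in each $J_k$. Since $N(u(t))$ is integrable, $h_k\to0$. For each $j\geq0$ we therefore have a frame
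\[
(t^j_k,z^j_k,h^j_k):=(t_{k+j},z_{k+j},h_{k+j}).
\]
We denote its maps by $\Phi^j_k$ and $G^j_k$. Note that
\begin{equation}\label{Sj}
\|u\|_{S([s_k,s_{k+j+1}])}\lesssim j+1\quad\text{uniformly in }k.
\end{equation}

By a diagonal argument, we pass to a subsequence in $k$ along which the following hold for all $j$ and $l$.
\begin{itemize}
\item In frame $j$, the sequence $u(t^j_k)$ has a profile $\phi^j$, and $e^{i(t^j_k-s_k)\Delta}u(s_k)$ has a profile $v^j$.
\item The quantities $h^j_k/h^l_k$, $(t^j_k-t^l_k)/(h^l_k)^2$, $d(z^j_k,z^l_k)/h^l_k$, and $(t^j_k-s_k)/(h^j_k)^2$ converge in $[-\infty,\infty]$.
\end{itemize}
We write $j\sim l$ if the first limit is in $(0,\infty)$ and the second and third are finite. This is an equivalence relation. When $j\sim l$, we may also assume that $(\Phi^l_k)^{-1}(z^j_k)$ converges.

Let $U^j$ be the Euclidean solution with data $\phi^j$. By \eqref{bub}, $\|\nabla\phi^j\|_2\gtrsim1$. By Lemma \ref{below}, $U^j$ scatters and $\mathcal E(\phi^j)\geq c_0$, where $c_0>0$ is independent of $j$.

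\begin{claim}\label{cl1}
For every $j$ we have $\|\nabla v^j\|_2^2\geq2c_0$.
\end{claim}

Let $\tau:=\lim_k(t^j_k-s_k)/(h^j_k)^2\in[0,\infty]$. If $\tau<\infty$, then Lemma \ref{evol} gives $v^j=e^{i\tau\Delta_{\R^n}}U^j(-\tau)$. Hence $\|\nabla v^j\|_2^2\geq2\mathcal E(\phi^j)$.

Let $\tau=\infty$. Fix $T>0$ and put $t'_k:=t^j_k-T(h^j_k)^2$. By Lemma \ref{evol}, the sequence $e^{i(t^j_k-t'_k)\Delta}u(t'_k)$ has the profile $v_T:=e^{iT\Delta_{\R^n}}U^j(-T)$. For $\psi\in C_c^\infty(\R^n)$, Duhamel's formula, \eqref{nl2}, \eqref{Sj}, and \eqref{disp} give
\begin{align*}
|(\nabla(v_T-v^j),\nabla\psi)|
&\leq\limsup_{k\to\infty}\int_{s_k}^{t'_k}\|\nabla F(u(s))\|_{r'}\|\nabla e^{i(s-t^j_k)\Delta}G^j_k\psi\|_r\,ds\\
&\lesssim_{j,\psi}\limsup_{k\to\infty}h^j_k\Big(\int_{T(h^j_k)^2}^\infty\frac{ds}{s^2}\Big)^{1/2}=T^{-1/2}.
\end{align*}
Since $U^j$ scatters backward, $v_T$ converges strongly in $\dot H^1$ as $T\to\infty$. By the last estimate, its limit is $v^j$. As $\|\nabla v_T\|_2^2\geq2\mathcal E(\phi^j)$, Claim \ref{cl1} follows.

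\begin{claim}\label{cl2}
There are only finitely many equivalence classes.
\end{claim}

By Claim \ref{cl1}, we can choose $\psi^j\in C^\infty_c(\R^n)$ with $\|\nabla\psi^j\|_2=1$ and $|(\nabla v^j,\nabla\psi^j)|^2\geq c_0$. Put $e^j_k:=e^{i(s_k-t^j_k)\Delta}G^j_k\psi^j$. Then
\[
\|\nabla e^j_k\|_2\to1,\qquad(\nabla u(s_k),\nabla e^j_k)\to(\nabla v^j,\nabla\psi^j).
\]
Let $j\not\sim l$. We show that
\[
\omega_k:=|(\nabla e^j_k,\nabla e^l_k)|=\big|\big(\nabla e^{i(t^l_k-t^j_k)\Delta}G^j_k\psi^j,\nabla G^l_k\psi^l\big)\big|\to0 .
\]
Integration by parts and \eqref{G} give $\omega_k\lesssim\min\{h^j_k/h^l_k,h^l_k/h^j_k\}$. So we may assume that the two scales are comparable. Then \eqref{G} and \eqref{disp} give $\omega_k\lesssim(h^l_k)^2/|t^j_k-t^l_k|$. So we may also assume that $|t^j_k-t^l_k|\lesssim(h^l_k)^2$.

In the remaining case, $d_k:=d(z^j_k,z^l_k)$ satisfies $d_k/h^l_k\to\infty$. Take $\chi$ with $|\nabla\chi|\lesssim1/d_k$ which equals $1$ on the support of $G^l_k\psi^l$ and vanishes on the support of $G^j_k\psi^j$. By \eqref{locmass} and \eqref{G},
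\[
\omega_k\leq\|\chi e^{i(t^l_k-t^j_k)\Delta}G^j_k\psi^j\|_2\|\Delta G^l_k\psi^l\|_2\lesssim\frac{h^l_k}{d_k}\to0 .
\]
Thus representatives of distinct classes are asymptotically orthonormal. By Bessel's inequality, the number of classes is at most $c_0^{-1}\sup_t\|\nabla u(t)\|_2^2$. This proves Claim \ref{cl2}.

Consequently, some class $\mathcal C$ is infinite. Let $l$ be its smallest element. For $j\in\mathcal C$ put
\[
\varrho_j:=\lim_k\frac{h^j_k}{h^l_k},\qquad\tau_j:=\lim_k\frac{t^j_k-t^l_k}{(h^l_k)^2},\qquad\xi^j:=\lim_k(\Phi^l_k)^{-1}(z^j_k).
\]
The intervals $(\tau_j,\tau_j+c\varrho_j^2)$ are disjoint, because the $J_{k+j}$ have disjoint interiors. We apply Lemma \ref{evol}(ii) in frame $l$ and pass to the limit in \eqref{bub}. This yields
\[
\|U^l(\tau)\|_{L^2(|\xi-\xi^j|<3\varrho_j)}\geq c\varrho_j\quad\text{for }\tau\in(\tau_j,\tau_j+c\varrho_j^2).
\]
By H\"older's inequality, $\|U^l(\tau)\|_a^a\gtrsim\varrho_j^{-2}$ for these $\tau$, uniformly in $j$. Each $j\in\mathcal C$ therefore contributes a fixed positive amount to $\|U^l\|^a_{L^a(\R\times\R^n)}$. This contradicts Proposition \ref{euclid}. Hence $u\in L^a([0,T_+)\times\Hy^n)$, and $u$ scatters forward.
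\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Propositions \ref{prop-vir} and \ref{prop-sc} give Theorem \ref{thm2}. Since $R^\pm_\lambda\leq I_\lambda$, Theorem \ref{thm1} follows from Lemma \ref{lem-well} and Theorem \ref{thm2}, applied to $u(t)$ and to $\bar u(-t)$. The case $u_0=0$ is trivial.
\end{proof}

\subsection{Dynamics slightly above the ground state}

In this subsection $p$ is subcritical, $\sigma>2$, and $\lambda<\rho^2$. In particular, $L_\lambda(f)\sim\|f\|_{H^1}^2$. Conditions (i) and (ii) refer to Theorem \ref{thm2}. We begin with a solution which changes its behavior between the two time directions.

\begin{lemma}[Boosted ground state]\label{kick}
For every $\theta>0$, the solution with $u_0=e^{i\theta b}Q$ scatters forward and blows up backward.
\end{lemma}

\begin{proof}
Applying \eqref{virial} to $e^{-i\lambda t}Q$ gives $K(Q)=0$. Hence $K(0)=0$, $B(0)=\theta M>0$, and $R_\lambda(0)=\mu$. We claim that
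\begin{equation}\label{Kdot}
K(t)=2\theta(\sigma-2)L_\perp(Q)\,t+o(t)\quad\text{as }t\to0.
\end{equation}
Elliptic regularity gives $Q\in L^\infty\cap H^3$. The fields $y\partial_{x_j}$ and $y\partial_y$ have bounded covariant derivatives, so they map $H^m$ to $H^{m-1}$. Thus the gradients $I_\lambda'(u_0)$ and $K'(u_0)$ belong to $H^1$.

Put $w(t):=u(t)-u_0$. Then $w(t)=tw_1+o(t)$ in $H^{-1}$, where
\[
w_1=i(\Delta u_0+F(u_0))=e^{i\theta b}\big(-i(\lambda+\theta^2)Q-2\theta AQ\big).
\]
Here we used $\Delta=y^2\Delta_x+A^2-\rho^2$. We have $\re(u_0,w_1)=0$. Since $I'_\lambda(u_0)=iw_1-\lambda u_0$, we also have $\re(I_\lambda'(u_0),w_1)=0$. The conservation laws therefore give
\[
\|w\|_2^2=o(|t|),\qquad L_\lambda(w)\lesssim\|w\|_{p+1}^2+o(|t|).
\]
As $p$ is subcritical, interpolation yields $\|w\|_{H^1}^2=o(|t|)$. Hence $K(t)=t\re(K'(u_0),w_1)+o(t)$. The functional $K$ is invariant under constant phases and under $e^{i\theta b}$, so
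\[
\re(K'(u_0),w_1)=-2\theta\frac d{ds}K(\Lambda_sQ)\Big|_{s=0}.
\]
Since $K(\Lambda_sQ)=(e^{2s}-e^{\sigma s})L_\perp(Q)$, this proves \eqref{Kdot}.

For small $t\neq0$, \eqref{Kdot} and \eqref{virial} give $B(t)>B(0)>0$, and hence $R_\lambda(t)<\mu$. Moreover, $K(t)$ has the sign of $t$. By \eqref{sign}, $u(t)$ satisfies (i) for small $t>0$, and $\bar u(t)$ satisfies (ii) for small $t<0$.
\end{proof}

Fix a small $\eta>0$. We collect four facts for functions and solutions with $I_\lambda<\mu+\varepsilon$, where $\varepsilon\leq\ell-\mu$ is small.

\begin{enumerate}
\item[(F1)] There is $\nu_0\in(0,\frac14)$ such that a solution with $\nu\leq2\nu_0$ on some $[t_1,T_+)$ scatters forward. This follows from \eqref{nl2} and Proposition \ref{linear}.

\item[(F2)] On intervals where $\nu\leq2$, the function $\nu$ has a modulus of continuity which is independent of the solution and of $\varepsilon$. Indeed, on such intervals $u$ is bounded in $H^1$ and $\partial_tu$ is bounded in $H^{-1}$, and $p$ is subcritical.

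\item[(F3)] There is $\delta\in(0,\frac14)$ such that $I_\lambda(f)<\mu+\delta$ and $|N(f)/\ell-1|<2\delta$ imply $\dist_{H^1}(f,\mathcal G)<\eta$.

\item[(F4)] There is $c_1>0$, independent of small $\varepsilon$, such that $K\geq c_1$ if $\nu_0\leq\nu\leq1-\delta$, and $K\leq-c_1$ if $\nu\geq1+\delta$. This follows from \eqref{var1}, because $\alpha<1$.
\end{enumerate}

Fact (F3) is the usual compactness of optimizing sequences for \eqref{PS}. To see it, let $L_\lambda(f_k)\to\ell$ and $N(f_k)\to\ell$. A covering by unit balls with bounded overlap gives
\[
N(f_k)\lesssim\sup_z\|f_k\|_{L^{p+1}(D(z,1))}^{p-1}\|f_k\|_{H^1}^2 .
\]
After isometries, a subsequence of $f_k$ therefore has a weak limit $f\neq0$. Both $L_\lambda$ and $N$ split between $f$ and $f_k-f$, the latter by the Brezis--Lieb lemma. Then \eqref{PS} and the strict concavity of $s^{2/(p+1)}$ force $f_k\to f\in\mathcal G$.

Put $M_0:=2\ell/(\rho^2-\lambda)$. For a nonzero solution of mass $M$, put $B_0:=\sqrt{2M\varepsilon}$.

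\begin{lemma}[Trapping]\label{trap}
Let $\varepsilon$ be small enough. Let $u\neq0$ be a solution with $I_\lambda<\mu+\varepsilon$ and $M\leq M_0$ which does not scatter forward. Suppose that $|B|\leq B_0$ on $[t_1,T_+)$ and $\nu(t_1)\leq1+\delta$. Then (c) of Theorem \ref{thm3} holds.
\end{lemma}

\begin{proof}
Consider a subinterval of $[t_1,T_+)$ on which $\nu$ stays in $[\nu_0,1-\delta]$, or stays in $[1+\delta,\infty)$. By \eqref{virial} and (F4), its length is at most $\sqrt{2M_0\varepsilon}/c_1$.

For small $\varepsilon$, (F2) shows that $\nu$ cannot pass from $1+\delta$ to $1+2\delta$ in so short a time. Hence $\nu<1+2\delta$ on $[t_1,T_+)$. Thus $u$ is bounded in $H^1$, and $T_+=\infty$. In the same way, $\nu$ takes no value in $[2\nu_0,1-2\delta]$, since by (F2) it would then stay in $[\nu_0,1-\delta]$ for too long. By continuity and (F1), $\nu>1-2\delta$ on $[t_1,\infty)$. We conclude by (F3).
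\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The three cases exclude each other for small $\eta$, because $N(u(t))\to0$ when $u$ scatters.

Let $u\neq0$ be a solution with $\varepsilon':=\mu+\varepsilon-I_\lambda>0$. Suppose that $u(t)$ satisfies neither (i) nor (ii) for any $t\in[0,T_+)$. If $|B(t)|\geq B_0$, then $R_\lambda(t)\leq\mu-\varepsilon'$, and \eqref{sign} gives
\begin{equation}\label{inward}
\begin{cases}
\nu(t)>1\text{ and }B'(t)\leq-4\varepsilon'&\text{if }B(t)\geq B_0,\\
\nu(t)<1\text{ and }B'(t)\geq4\varepsilon'\nu(t)&\text{if }B(t)\leq-B_0.
\end{cases}
\end{equation}
In particular, $B$ cannot leave $[-B_0,B_0]$ once it is there.

\emph{The trichotomy.} Assume that $T_+=\infty$ and that $u$ does not scatter forward. By Theorem \ref{thm2}, \eqref{inward} applies. If $M>M_0$, then \eqref{var2} gives $B'\leq-c_2(1+B^2)$ for some $c_2>0$, which is impossible on a half-line. Hence $M\leq M_0$.

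By \eqref{inward}, $B\geq B_0$ cannot hold for all $t\geq0$. If $B\leq-B_0$ for all $t\geq0$, then $\nu<1$, $\nu$ is integrable, and $R_\lambda\leq\mu-\varepsilon'$. Proposition \ref{prop-sc} would then give scattering. Therefore $|B|\leq B_0$ for all large $t$. By (F4), $\nu(t_1)\leq1+\delta$ for arbitrarily large $t_1$. Lemma \ref{trap} gives (c).

\emph{The nine combinations.} Let $f_s:=se^{i\theta b}Q$ for $s\in[s_-,s_+]$, where $0<s_-<1<s_+$ and $s_+^{p+1}\leq1+\delta$. Then $M(f_s)\leq M_0$. By \eqref{boost},
\[
B(f_s)=\theta M(f_s),\qquad R_\lambda(f_s)=I_\lambda(sQ),\qquad I_\lambda(f_s)=I_\lambda(sQ)+\frac{\theta^2}2M(f_s).
\]
Here $I_\lambda(sQ)<\mu$ for $s\neq1$. Fix $\theta>0$ so small that $I_\lambda(f_{s_\pm})<\mu$ and $\theta^2M_0<2\varepsilon$. Then $I_\lambda(f_s)<\mu+\varepsilon$ and $|B(f_s)|\leq B_0$ for all $s$.

The set of $s$ with forward scattering is open by Lemma \ref{local}. The set of $s$ with forward blow-up is also open. Indeed, such a solution must satisfy the open condition (ii) at some time, since otherwise \eqref{inward} and Lemma \ref{trap} with $t_1=0$ would give $T_+=\infty$. The same holds backward in time.

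List the backward behavior first. By Theorem \ref{thm1} and Lemma \ref{kick}, the values $s=s_-$, $1$, and $s_+$ give (a,a), (b,a), and (b,b). By Theorem \ref{thm2}, every $s<1$ gives forward scattering and every $s>1$ gives backward blow-up. By connectedness, some $s\in(s_-,1)$ gives (c,a), and some $s\in(1,s_+)$ gives (b,c). Time reversal gives (a,b), (a,c), and (c,b). The standing wave gives (c,c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AnPi09} J.-P. Anker, V. Pierfelice, \emph{Nonlinear Schr\"odinger equation on real hyperbolic spaces}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1853--1869.

\bibitem{Ban07} V. Banica, \emph{The nonlinear Schr\"odinger equation on hyperbolic space}, Comm. Partial Differential Equations \textbf{32} (2007), 1643--1677.

\bibitem{BaCaSt08} V. Banica, R. Carles, G. Staffilani, \emph{Scattering theory for radial nonlinear Schr\"odinger equations on hyperbolic space}, Geom. Funct. Anal. \textbf{18} (2008), 367--399.

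\bibitem{BaDu15} V. Banica, T. Duyckaerts, \emph{Global existence, scattering and blow-up for the focusing NLS on the hyperbolic space}, Dyn. Partial Differ. Equ. \textbf{12} (2015), 53--96.

\bibitem{BeFrLo08} R. D. Benguria, R. L. Frank, M. Loss, \emph{The sharp constant in the Hardy--Sobolev--Maz'ya inequality in the three dimensional upper half-space}, Math. Res. Lett. \textbf{15} (2008), 613--622.

\bibitem{Bou99} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. \textbf{12} (1999), 145--171.

\bibitem{Caz03} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{ChMa10} H. Christianson, J. L. Marzuola, \emph{Existence and stability of solitons for the nonlinear Schr\"odinger equation on hyperbolic space}, Nonlinearity \textbf{23} (2010), 89--106.

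\bibitem{ChHa26} P.-H. Chung, D. Han, \emph{Threshold scattering for the three-dimensional focusing energy-critical nonlinear Schr\"odinger equation}, arXiv:2610.10658.

\bibitem{Dod19} B. Dodson, \emph{Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 139--180.

\bibitem{DuHoRo08} T. Duyckaerts, J. Holmer, S. Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{15} (2008), 1233--1250.

\bibitem{DuRo15} T. Duyckaerts, S. Roudenko, \emph{Going beyond the threshold: scattering and blow-up in the focusing NLS equation}, Comm. Math. Phys. \textbf{334} (2015), 1573--1615.

\bibitem{HaInNi19} M. Hamano, T. Inui, K. Nishimura, \emph{Scattering for the quadratic nonlinear Schr\"odinger system in $\R^5$ without mass-resonance condition}, arXiv preprint, March 2019.

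\bibitem{Hed72} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{InKoNi26} T. Inui, K. Komada, K. Nishimura, \emph{Scattering of non-radial solutions for the fourth-order Schr\"odinger equation with $\dot H^{1/2}$-critical and supercritical nonlinearity}, arXiv:2610.05802.

\bibitem{InNi26} T. Inui, K. Nishimura, \emph{Scattering for the quadratic NLS system in $\R^5$ without mass resonance or radial symmetry}, arXiv:2609.32364.

\bibitem{IoPaSt12} A. D. Ionescu, B. Pausader, G. Staffilani, \emph{On the global well-posedness of energy-critical Schr\"odinger equations in curved spaces}, Anal. PDE \textbf{5} (2012), 705--746.

\bibitem{IoSt09} A. D. Ionescu, G. Staffilani, \emph{Semilinear Schr\"odinger flows on hyperbolic spaces: scattering in $H^1$}, Math. Ann. \textbf{345} (2009), 133--158.

\bibitem{KeMe06} C. E. Kenig, F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

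\bibitem{Ker01} S. Keraani, \emph{On the defect of compactness for the Strichartz estimates of the Schr\"odinger equations}, J. Differential Equations \textbf{175} (2001), 353--392.

\bibitem{KiVi10} R. Killip, M. Visan, \emph{The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher}, Amer. J. Math. \textbf{132} (2010), 361--424.

\bibitem{MaSa08} G. Mancini, K. Sandeep, \emph{On a semilinear elliptic equation in $\Hy^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{7} (2008), 635--671.

\bibitem{NaSc12} K. Nakanishi, W. Schlag, \emph{Global dynamics above the ground state energy for the cubic NLS equation in 3D}, Calc. Var. Partial Differential Equations \textbf{44} (2012), 1--45.

\bibitem{Oza06} T. Ozawa, \emph{Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations}, Calc. Var. Partial Differential Equations \textbf{25} (2006), 403--408.

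\bibitem{Pau10} B. Pausader, \emph{Scattering for the defocusing beam equation in low dimensions}, Indiana Univ. Math. J. \textbf{59} (2010), 791--822.

\bibitem{SuZh26} Q. Su, Z. Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS}, arXiv:2609.30228.

\bibitem{Tri92} H. Triebel, \emph{Theory of function spaces II}, Birkh\"auser, 1992.

\end{thebibliography}

\end{document}
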